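\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\Ow}{\operatorname{O}_{w}}
\newcommand{\brak}[1]{\langle #1\rangle}

\begin{document}

\title[Nilpotent Approximations of Carnot Manifolds]{A Short Proof of the
Classification of the Nilpotent Approximations of a Carnot Manifold}
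\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Ponge determined the groups that occur as the nilpotent approximation of
a Carnot manifold at a point and, for each of them, the changes of privileged
coordinates that produce it. We give a short proof of this theorem, which starts
from the definitions and includes the existence of privileged coordinates. The main
step is a symmetric comparison lemma for the orders of vanishing defined by two
frames. The other ingredients are Taylor's formula, one Lie bracket computation,
and the Baker--Campbell--Hausdorff formula. We also supply a first-order
normalization that is missing from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A Carnot manifold is a manifold $M$ whose tangent bundle is filtered by subbundles,
\begin{equation}\label{eq:filtration}
 H_1\subset H_2\subset\cdots\subset H_r=TM,\qquad
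 [H_u,H_v]\subset H_{u+v}\quad\text{for $u+v\leq r$}.
\end{equation}
The filtration assigns weights to the vector fields of a compatible frame. In
privileged coordinates at a point $a$, these vector fields have homogeneous leading
terms, which are left-invariant for a nilpotent group law on $\R^n$. The resulting
group is the nilpotent approximation of $M$ at $a$. The construction comes from the
theory of hypoelliptic operators~\cite{Go,Me,RS}, and it is a basic tool in
sub-Riemannian geometry and control theory~\cite{Be,Je}.

The group law depends on the coordinates, and Choi and Ponge described this
dependence completely~\cite[Theorem~6.20, Corollary~6.21]{CP1}. The groups that occur
are those that have the anisotropic dilations as automorphisms and have a prescribed
Lie algebra. A change of privileged coordinates produces a given such group exactly
when its leading part is a certain quotient of two exponential maps.

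The proof in~\cite{CP1} rests on a calculus of asymptotic expansions for maps, inverse
maps and differential operators (Section~4 there). It continues with a comparison of
orders and weights (Lemma~5.4, Theorem~5.6), the integration of a triangular
differential system (Lemma~6.5), the reconstruction of a group from its vector fields
(Proposition~6.17), and an inductive rigidity argument (Lemma~6.18). The existence of
privileged coordinates is obtained separately, by reordering monomials in vector
fields and running Bella\"iche's algorithm (Section~3 there).

The aim of this paper is to prove the same results (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}) from three observations, without quoting any lemma
of~\cite{CP1}.

First, the weight of a function is just its order with respect to the coordinate
frame. Comparing order and weight is thus a symmetric question about two frames, and
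it is settled by inverting their transition matrix (Lemma~\ref{lem:frames}). No
reordering of monomials is involved. This gives at once the characterization of
privileged coordinates and the description of their changes.

Second, it is then enough to treat one system of coordinates. In canonical coordinates
of the first kind a single recursion shows that the coordinates are privileged and
identifies the nilpotent approximation (Proposition~\ref{prop:canonical}). No flow has
to be computed and no group has to be reconstructed.

Third, the groups in question are in bijection with their exponential maps
(Lemma~\ref{lem:groups}), and a change of coordinates composes the exponential map
with its leading part. The classification is thereby reduced to solving one equation
in a group of polynomial maps, and no rigidity argument is needed.

Much of this has precedents. The map $\phi_Y$ of Theorem~\ref{thm:main}, and the use of
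the Baker--Campbell--Hausdorff formula in connection with it, are taken
from~\cite{CP1}. The equality of order and weight is known~\cite{Be,Je}. So is
Proposition~\ref{prop:canonical} (see~\cite{Go,Gre,Me,RS} and~\cite{CP2}), and we prove
it by means of a classical differential equation (see~\cite{TW}
and~\cite[Proposition~9.1]{SS}). The closest strategy is that of Basalaev~\cite{Ba}, who
also refers every chart to the canonical one and studies the homogeneous limit of the
transition map. He works in low regularity, and takes the approximation theorem in
canonical coordinates as an input. Haj Saeedi Sadegh and Higson~\cite{HH}, and Loizides
and Meinrenken~\cite{LM}, interpret leading parts intrinsically through the associated
graded algebra of functions. Their approach covers submanifolds as well, but it
requires a separate construction of privileged coordinates and the identification of
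the spectrum of that algebra. For control systems, all privileged coordinates were
described by Sklyar and Ignatovich~\cite{SI}. What is contributed here is the argument of
Lemma~\ref{lem:frames} and the short route that it opens.

One point in the original statement needs correcting. Privileged coordinates
in~\cite{CP1} are required to be linearly adapted to the frame, and the asymptotic
condition of~\cite[Theorem~6.20]{CP1} does not preserve this property
(Remark~\ref{rmk:counter}). We prove both natural repairs. With the definition
of~\cite{CP1} the theorem holds after adding the necessary condition $\phi'(0)=\id$, and
with a slightly weaker normalization of the coordinates it holds unchanged.

The plan is the following. Section~\ref{sec:defs} contains the definitions and the
parametrization of the groups. In Section~\ref{sec:priv} we compare frames and
characterize privileged coordinates. Section~\ref{sec:can} deals with canonical
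coordinates. The classification is proved in Section~\ref{sec:nilp}.

\section{Carnot Manifolds and Graded Nilpotent Groups}\label{sec:defs}

In this section we fix the notation and introduce the class of groups to be
considered. All functions, maps and vector fields are smooth.

\subsection{Carnot manifolds}
Let $M$ be an $n$-dimensional manifold with a filtration~\eqref{eq:filtration}, and put
$w_j=\min\{u;\ j\leq\rk H_u\}$. We fix once and for all a point $a\in M$ and an
\emph{$H$-frame} near $a$, that is, a frame $X=(X_1,\ldots,X_n)$ in which $X_j$ is a
section of $H_{w_j}$. By~\eqref{eq:filtration} we have
\begin{equation}\label{eq:L}
 [X_i,X_j]=\sum_k L_{ij}^kX_k,\qquad L_{ij}^k=0\quad\text{for $w_k>w_i+w_j$}.
\end{equation}
Let $\fg(a)$ be $\R^n$, with standard basis $(e_j)$, equipped with the bracket
\[
 [e_i,e_j]=\sum_{w_k=w_i+w_j}L_{ij}^k(a)\,e_k .
\]
This is Tanaka's graded Lie algebra~\cite{Ta}. Its Jacobi identity for $e_i,e_j,e_l$ is
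read off at $a$ from the components of weight $w_i+w_j+w_l$ in the Jacobi identity for
$X_i,X_j,X_l$. It is nilpotent, and it has as automorphisms the dilations
\[
 \delta_t(x)=t\cdot x=(t^{w_1}x_1,\ldots,t^{w_n}x_n),\qquad t\neq0 .
\]

\subsection{Weights and leading parts}
Put $\brak\alpha=\sum w_k\alpha_k$ and $\|x\|=\sum|x_k|^{1/w_k}$. (By compactness, any
other homogeneous pseudo-norm is comparable to this one.) For a function $f$ near
$0\in\R^n$ and $\ell\in\Z$, let
\[
 f^{[\ell]}(x)=\sum_{\brak\alpha=\ell}\frac{1}{\alpha!}\,\partial^\alpha f(0)\,x^\alpha ,
\]
so that $f^{[\ell]}=0$ for $\ell<0$. We say that $f$ has \emph{weight $\geq N$}, and write
$f\in\cW^N$, if $f^{[\ell]}=0$ for all $\ell<N$. For $N\geq 0$, Taylor's formula in the
variable $t$ gives
\begin{equation}\label{eq:taylor}
 f(t\cdot x)=\sum_{\ell<N}t^\ell f^{[\ell]}(x)+t^N\Theta(t,x)
 \qquad\text{($x$ bounded, $t$ small)},
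\end{equation}
with $\Theta$ smooth. Taking $\|x\|=1$ we see that $f\in\cW^N$ if and only if
$f=\bigO(\|x\|^N)$ near $0$.

A map $\phi=(\phi_1,\ldots,\phi_n)$ defined near $0$ is \emph{filtered} if
$\phi_k\in\cW^{w_k}$ for all $k$. Its \emph{leading part} is then
$\hat\phi=(\phi_1^{[w_1]},\ldots,\phi_n^{[w_n]})$. Let $f\in\cW^N$ and $g\in\cW^{N'}$,
where $N,N'\in\Z$, and let $\phi$ be filtered. By multiplying, differentiating and
substituting Taylor series we get
\begin{equation}\label{eq:rules}
 (fg)^{[N+N']}=f^{[N]}g^{[N']},\qquad
 (\partial_kf)^{[N-w_k]}=\partial_k\big(f^{[N]}\big),\qquad
 (f\circ\phi)^{[N]}=f^{[N]}\circ\hat\phi .
\end{equation}

A map $h:\R^n\to\R^n$ is \emph{$w$-homogeneous} if it commutes with the dilations.
By~\eqref{eq:taylor} this means that $h_k=h_k^{[w_k]}$ for all $k$. As in~\cite{CP1}, the
notation $\phi=h+\Ow(\|x\|^{w+1})$ means that $\phi_k-h_k=\bigO(\|x\|^{w_k+1})$ near $0$
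for all $k$. Thus, for $w$-homogeneous $h$,
\begin{equation}\label{eq:Ow}
 \phi=h+\Ow\big(\|x\|^{w+1}\big)\quad\Longleftrightarrow\quad
 \text{$\phi$ is filtered and $\hat\phi=h$}.
\end{equation}

Let $\Gamma$ be the set of $w$-homogeneous maps $h$ with $h'(0)=\id$. These are the maps
\begin{equation}\label{eq:Gamma}
 h_k(x)=x_k+\sum_{\brak\alpha=w_k,\ |\alpha|\geq2}c_{k\alpha}x^\alpha,
 \qquad c_{k\alpha}\in\R .
\end{equation}
The sum involves only variables of weight $<w_k$, so $h$ is a polynomial diffeomorphism
of $\R^n$. It follows that $\Gamma$ is a group under composition.

\subsection{The class $\sN_X(a)$}
For a frame $Y=(Y_1,\ldots,Y_n)$ near $0\in\R^n$, let $\exp_Y(\xi)$ be the point reached
at time $1$ by the integral curve of $\sum\xi_jY_j$ starting at $0$. A diffeomorphism
$h$ fixing $0$ carries integral curves to integral curves, and so
\begin{equation}\label{eq:natural}
 \exp_{h_*Y}=h\circ\exp_Y .
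\end{equation}

\begin{definition}
The class $\sN_X(a)$ consists of the Lie groups $G$ with underlying manifold $\R^n$ such
that the dilations are automorphisms of $G$ (so that $0$ is the unit) and the Lie
algebra $T_0G=\R^n$ is $\fg(a)$. The \emph{canonical frame} of $G$ is the left-invariant
frame $Y$ with $Y_j(0)=\partial_j$. The exponential map of $G$ is thus $\exp_G=\exp_Y$.
\end{definition}

We use the Baker--Campbell--Hausdorff theorem in the following form
(see~\cite[\S1.2]{CG}). On a nilpotent Lie algebra $\fg$ the Dynkin product
$\xi*\eta=\xi+\eta+\frac12[\xi,\eta]+\cdots$ is a polynomial group law, whose Lie algebra
is $\fg$ and whose exponential map is the identity. For every connected simply connected
Lie group $G$ with Lie algebra $\fg$, the map $\exp_G:(\fg,*)\to G$ is an isomorphism of
Lie groups.

Let $Y^0$ be the canonical frame of $(\fg(a),*)$; it has polynomial coefficients. For
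$h\in\Gamma$, let $G_h$ be $\R^n$ with the product $h(\xi)h(\eta)=h(\xi*\eta)$.

\begin{lemma}\label{lem:groups}
The map $h\mapsto G_h$ is a bijection from $\Gamma$ onto $\sN_X(a)$, with inverse
$G\mapsto\exp_G$. The canonical frame of $G_h$ is $h_*Y^0$.
\end{lemma}

\begin{proof}
Let $h\in\Gamma$. Then $h:(\fg(a),*)\to G_h$ is an isomorphism whose differential at $0$
is the identity. Hence $G_h$ has Lie algebra $\fg(a)$, canonical frame $h_*Y^0$, and
exponential map $h$. The dilations preserve $*$ and commute with $h$, so
$G_h\in\sN_X(a)$.

Let $G\in\sN_X(a)$. Each $\delta_t$ is an automorphism of $G$ equal to its own
differential, so it commutes with $\exp_G$. As $\exp_G'(0)=\id$, we get
$\exp_G\in\Gamma$. The Baker--Campbell--Hausdorff theorem then says that $G=G_{\exp_G}$.
\end{proof}

\section{Characterization of Privileged Coordinates}\label{sec:priv}

In this section we compare the orders defined by two frames. We then apply the result to
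the $H$-frame and a coordinate frame.

\subsection{Comparison of two frames}
Let $Z=(Z_1,\ldots,Z_n)$ be any frame near $a$; no condition is put on its brackets. For
a word $I=(i_1,\ldots,i_p)$, possibly empty, set $Z_I=Z_{i_1}\cdots Z_{i_p}$ and
$\brak I=w_{i_1}+\cdots+w_{i_p}$.

\begin{definition}
For $N\in\Z$, the space $\cO_Z^N$ consists of the germs $f$ at $a$ such that $Z_If(a)=0$
whenever $\brak I<N$. A matrix of germs $A=(A_{jk})$ is \emph{$Z$-admissible} if
$A_{jk}\in\cO_Z^{w_k-w_j}$ for all $j$ and $k$.
\end{definition}

The elements of $\cO_X^N$ are the functions of \emph{order $\geq N$} at $a$. For the frame
$\partial=(\partial_1,\ldots,\partial_n)$ of coordinates centered at $a$ we have
$\cO_\partial^N=\cW^N$. In general, $\cO_Z^N$ contains all germs when $N\leq0$, and the
definition and the Leibniz rule give
\begin{equation}\label{eq:order}
 Z_j\cO_Z^N\subset\cO_Z^{N-w_j},\qquad \cO_Z^N\cO_Z^{N'}\subset\cO_Z^{N+N'} .
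\end{equation}
Hence the $Z$-admissible matrices form a unital algebra over the ring of germs. If $A(a)$
is invertible, then by the Cayley--Hamilton theorem $A^{-1}$ is a polynomial in $A$ with
coefficients in that ring. Therefore \emph{the inverse of an admissible matrix is
admissible}.

\begin{lemma}\label{lem:frames}
Let $Z$ and $Z'$ be frames near $a$, with $Z_j'=\sum_kA_{jk}Z_k$. Then $A$ is
$Z$-admissible if and only if it is $Z'$-admissible. In that case $\cO_Z^N=\cO_{Z'}^N$
for all $N$.
\end{lemma}

\begin{proof}
Suppose that $A$ is $Z$-admissible. By~\eqref{eq:order} we have
$Z_j'\cO_Z^N\subset\cO_Z^{N-w_j}$. If $f\in\cO_Z^N$ and $\brak I<N$, then $Z'_If$ lies in
$\cO_Z^1$, and so it vanishes at $a$. Thus $\cO_Z^N\subset\cO_{Z'}^N$ for all $N$. In
particular, $A$ is $Z'$-admissible.

Suppose that $A$ is $Z'$-admissible. Then so is $A^{-1}$, which expresses $Z$ in terms of
$Z'$. The previous paragraph, with the frames exchanged, gives
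$\cO_{Z'}^N\subset\cO_Z^N$ for all $N$. In particular, $A$ is $Z$-admissible. Each
hypothesis thus implies the other, and together they give both inclusions.
\end{proof}

\subsection{Privileged coordinates}

\begin{definition}\label{def:priv}
Coordinates $(x_1,\ldots,x_n)$ centered at $a$ are \emph{privileged} if
$x_k\in\cO_X^{w_k}$ for all $k$ and they are \emph{linearly adapted}, i.e.,
$X_jx_k(a)=\delta_{jk}$ for all $j,k$. They are \emph{weakly privileged} if
$x_k\in\cO_X^{w_k}$ for all $k$ and $X_jx_k(a)=\delta_{jk}$ whenever $w_j=w_k$.
\end{definition}

In both cases $X_kx_k(a)=1$, so $x_k$ has order exactly $w_k$. The first notion is
therefore that of~\cite[Definition~3.10]{CP1}.

\begin{theorem}\label{thm:char}
Let $x$ be coordinates centered at $a$, write $X_j=\sum_kA_{jk}\partial_k$, and assume
that $A_{jk}(0)=\delta_{jk}$ whenever $w_j=w_k$. The following conditions are equivalent.
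\begin{enumerate}
\item[(i)] The coordinates are weakly privileged.
\item[(ii)] Each $X_j$ has weight $-w_j$, that is, $A_{jk}\in\cW^{w_k-w_j}$ for all $j,k$.
\end{enumerate}
When they hold, $\cO_X^N=\cW^N$ for all $N$.
\end{theorem}

\begin{proof}
We have $x_k(a)=0$ and $X_jx_k=A_{jk}$. Hence $x_k\in\cO_X^{w_k}$ if and only if
$A_{jk}\in\cO_X^{w_k-w_j}$ for all $j$. So (i) says that $A$ is $X$-admissible, while
(ii) says that $A$ is $\partial$-admissible. Now apply Lemma~\ref{lem:frames}.
\end{proof}

In weakly privileged coordinates, the \emph{model frame} $X^{(a)}$ consists of the
polynomial vector fields
\[
 X_j^{(a)}=\sum_kA_{jk}^{[w_k-w_j]}\,\partial_k .
\]
We have $X_j^{(a)}(0)=\partial_j$, and~\eqref{eq:rules} gives
\begin{equation}\label{eq:model}
 (X_jf)^{[N-w_j]}=X_j^{(a)}\big(f^{[N]}\big)\qquad\text{for $f\in\cW^N$}.
\end{equation}

\begin{remark}
Two further equivalent conditions appear in~\cite[Theorem~5.6]{CP1} for linearly adapted
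coordinates. We do not need them, but they follow directly. By~\eqref{eq:taylor}, the
field $t^{w_j}\delta_t^*X_j=\sum_kt^{w_j-w_k}A_{jk}(t\cdot x)\partial_k$ has a limit as
$t\to0$ for every $j$ exactly when (ii) holds, and it is then $X_j^{(a)}+\bigO(t)$ in the
$C^\infty$-topology. Next, by (ii) and the Leibniz rule, the coefficient of
$\partial^\beta$ in $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ lies in
$\cW^{\brak\beta-\brak\alpha}$, and that of $\partial^\alpha$ equals $1$ at the origin.
So $X^\alpha$ has weight $-\brak\alpha$, which for $|\alpha|=1$ is (ii) again.
\end{remark}

\subsection{Changes of privileged coordinates}
By a change of coordinates we mean a diffeomorphism between neighborhoods of $0\in\R^n$
that fixes $0$.

\begin{proposition}\label{prop:change}
Let $x$ be weakly privileged coordinates with model frame $X^{(a)}$, and let $\phi$ be a
change of coordinates. Then $y=\phi(x)$ are weakly privileged if and only if $\phi$ is
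filtered and $\hat\phi\in\Gamma$. In that case the model frame in the coordinates $y$ is
$\hat\phi_*X^{(a)}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:char}, we have $y_k\in\cO_X^{w_k}$ for all $k$ if and only if $\phi$ is
filtered. Assume this. If $w_j=w_k$, then~\eqref{eq:model} with $f=\phi_k$ and $N=w_k$
gives $X_jy_k(a)=\partial_j\hat\phi_k(0)$. If $w_j\neq w_k$, then
$\partial_j\hat\phi_k(0)=0$ by homogeneity. The remaining condition in
Definition~\ref{def:priv} is therefore $\hat\phi'(0)=\id$.

When it holds, write $X_j=\sum_k\tilde A_{jk}(y)\partial_{y_k}$, so that
$X_j\phi_k=\tilde A_{jk}\circ\phi$. By Theorem~\ref{thm:char},
$\tilde A_{jk}\in\cW^{w_k-w_j}$. Taking the parts of degree $w_k-w_j$ by means
of~\eqref{eq:model} and~\eqref{eq:rules}, we obtain
$X_j^{(a)}\hat\phi_k=\tilde A_{jk}^{[w_k-w_j]}\circ\hat\phi$. This is the last assertion.
\end{proof}

\section{Canonical Coordinates}\label{sec:can}

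In this section we exhibit one system of privileged coordinates and find its model
frame. This is where the bracket condition~\eqref{eq:L} enters. Let
$R=\sum x_i\partial_i$ be the radial vector field of $\R^n$, acting on matrices entry by
entry.

\begin{lemma}\label{lem:radial}
Let $Z$ be a frame near $0\in\R^n$ such that $\exp_Z=\id$ near $0$. Write
\[
 [Z_i,Z_j]=\sum_kc_{ij}^kZ_k,\qquad \partial_l=\sum_kB_{lk}Z_k,\qquad
 C_{jk}=\sum_ix_i\,c_{ij}^k .
\]
Then we have
\begin{equation}\label{eq:radial}
 B+R(B)=1-BC .
\end{equation}
\end{lemma}

\begin{proof}
For small $\xi$, the ray $s\mapsto s\xi=\exp_Z(s\xi)$ is an integral curve of
$\sum\xi_iZ_i$. Taking its velocity at $s=1$ shows that $R=\sum x_iZ_i$. Hence
\[
 \partial_l=[\partial_l,R]=\Big[\sum_jB_{lj}Z_j,\ \sum_ix_iZ_i\Big]
 =Z_l-\sum_jR(B_{lj})Z_j-\sum_{i,j}B_{lj}\,x_i\,[Z_i,Z_j].
\]
The coefficients of $Z_k$ on the two sides give~\eqref{eq:radial}.
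\end{proof}

Let $B_{(m)}$ and $C_{(m)}$ be the terms of ordinary degree $m$ in the Taylor series of
$B$ and $C$. As $R$ multiplies such a term by $m$ and $C(0)=0$, equation~\eqref{eq:radial}
gives
\begin{equation}\label{eq:recursion}
 B_{(0)}=1,\qquad (m+1)B_{(m)}=-\sum_{0\leq p<m}B_{(p)}C_{(m-p)}\quad(m\geq1).
\end{equation}

The map $z\mapsto\exp(\sum z_jX_j)(a)$ has differential $e_j\mapsto X_j(a)$ at $0$. Its
local inverse thus defines linearly adapted coordinates $z$, the \emph{canonical
coordinates of the first kind}. In these coordinates $\exp_X=\id$.

\begin{proposition}\label{prop:canonical}
The coordinates $z$ are privileged, and their model frame is $Y^0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:radial} to $X$ in the coordinates $z$. The matrix
$C_{jk}=\sum_iz_iL_{ij}^k$ is $\partial$-admissible, since by~\eqref{eq:L} only indices
with $w_i\geq w_k-w_j$ contribute. A matrix is $\partial$-admissible if and only if all
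its Taylor terms are. By induction on $m$ in~\eqref{eq:recursion}, $B$ is
$\partial$-admissible. So is the coefficient matrix $A=B^{-1}$ of $X$. By
Theorem~\ref{thm:char} the coordinates are privileged.

For a $\partial$-admissible matrix $P$, put $\hat P=(P_{jk}^{[w_k-w_j]})$. This operation
commutes with $R$, and by~\eqref{eq:rules} it is multiplicative. Thus $\hat A\hat B=1$, and
\[
 \hat B+R(\hat B)=1-\hat B\hat C,\qquad
 \hat C_{jk}=\sum_{w_i+w_j=w_k}z_i\,L_{ij}^k(a).
\]
This is also equation~\eqref{eq:radial} for the frame $Y^0$, because $\exp_{Y^0}=\id$ and
$Y^0$ has the structure constants of $\fg(a)$. By~\eqref{eq:recursion} the equation
determines the Taylor series of its solution. Passing to inverses, we find that $\hat A$
and the coefficient matrix of $Y^0$ have the same Taylor series. Both are polynomial, so
they are equal.
\end{proof}

\section{Classification of the Nilpotent Approximations}\label{sec:nilp}

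In this section we define the nilpotent approximation and prove the main theorem.

\begin{proposition}\label{prop:approx}
Let $X^{(a)}$ be the model frame in weakly privileged coordinates $x$. Then
$\exp_{X^{(a)}}$ is defined on all of $\R^n$ and belongs to $\Gamma$. Moreover, $X^{(a)}$
is the canonical frame of the group $G^{(a)}:=G_{\exp_{X^{(a)}}}\in\sN_X(a)$.
\end{proposition}

\begin{proof}
Write $x=\psi(z)$, where $z$ are the canonical coordinates. By
Propositions~\ref{prop:change} and~\ref{prop:canonical} we have $\hat\psi\in\Gamma$ and
$X^{(a)}=\hat\psi_*Y^0$. By Lemma~\ref{lem:groups} this is the canonical frame of
$G_{\hat\psi}$, whose exponential map is $\hat\psi$.
\end{proof}

\begin{definition}
The group $G^{(a)}$ is the \emph{nilpotent approximation} of $M$ at $a$ in the coordinates
$x$.
\end{definition}

Thus $G^{(a)}$ is obtained by transporting the Dynkin product to $\R^n$ by the exponential
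map of the model vector fields. This agrees with~\cite[Definition~6.7]{CP1}.

\begin{theorem}\label{thm:main}
Let $G\in\sN_X(a)$ have canonical frame $Y$, and let $x$ be weakly privileged coordinates
with model frame $X^{(a)}$. Set $\phi_Y=\exp_Y\circ\exp_{X^{(a)}}^{-1}$, and let $\phi$ be
a change of coordinates.
\begin{enumerate}
\item The coordinates $\phi(x)$ are weakly privileged and have nilpotent approximation $G$
if and only if
\begin{equation}\label{eq:main}
 \phi(x)=\phi_Y(x)+\Ow\big(\|x\|^{w+1}\big)\qquad\text{near $x=0$}.
\end{equation}
\item Suppose that the coordinates $x$ are privileged. Then the coordinates $\phi(x)$ are
privileged and have nilpotent approximation $G$ if and only if~\eqref{eq:main} holds and
$\phi'(0)=\id$.
\end{enumerate}
In each case, $\phi_Y$ is the one and only $w$-homogeneous change of coordinates with the
stated property.
\end{theorem}

\begin{proof}
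By Lemma~\ref{lem:groups} and Proposition~\ref{prop:approx} we have $\phi_Y\in\Gamma$. So,
by Proposition~\ref{prop:change} and~\eqref{eq:Ow}, each side of (1) implies that $\phi$ is
filtered with $\hat\phi\in\Gamma$, and we may assume this. The new coordinates are then
weakly privileged, with model frame $\hat\phi_*X^{(a)}$. By~\eqref{eq:natural}, their
nilpotent approximation has exponential map $\hat\phi\circ\exp_{X^{(a)}}$. By
Lemma~\ref{lem:groups}, it equals $G$ if and only if
\[
 \hat\phi\circ\exp_{X^{(a)}}=\exp_Y ,
\]
that is, $\hat\phi=\phi_Y$. In view of~\eqref{eq:Ow} this proves (1).

If $x$ are linearly adapted and $y=\phi(x)$, then $X_jy_k(a)=\partial_j\phi_k(0)$. So $y$
are linearly adapted exactly when $\phi'(0)=\id$, which gives (2). Finally, $\phi_Y$
satisfies the conditions in (1) and (2), and a $w$-homogeneous map equals its leading part.
\end{proof}

\begin{corollary}\label{cor:main}
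A Lie group with underlying manifold $\R^n$ is the nilpotent approximation of $M$ at $a$ in
some privileged coordinates if and only if it belongs to $\sN_X(a)$.
\end{corollary}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:approx}. For sufficiency, apply
Theorem~\ref{thm:main}(2) with $\phi=\phi_Y$ to the privileged coordinates of
Proposition~\ref{prop:canonical}.
\end{proof}

\begin{remark}\label{rmk:counter}
The condition $\phi'(0)=\id$ does not appear in~\cite[Theorem~6.20]{CP1}, because the proof
of Proposition~5.9 there treats it as a consequence of the asymptotics. It cannot be
dropped from (2). Take $M=\R^2$, $H_1=\R\partial_1$, $H_2=TM$, $X_j=\partial_j$ and $a=0$.
Then $w=(1,2)$, the standard coordinates are privileged, and $\phi_Y=\id$ for
$G=(\R^2,+)$. The map $\phi(x)=(x_1+x_2,x_2)$ satisfies~\eqref{eq:main}, since
$|x_2|\leq\|x\|^2$. However, $X_2=\partial_{y_1}+\partial_{y_2}$ in the coordinates
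$y=\phi(x)$, so these are not linearly adapted.
\end{remark}

\begin{remark}
By Lemma~\ref{lem:groups} and Corollary~\ref{cor:main}, the nilpotent approximations at $a$
are parametrized freely, in every step $r$, by the coefficients $c_{k\alpha}$
in~\eqref{eq:Gamma}. When $r=2$ and $H_1$ is a hyperplane bundle, these coefficients amount
to one quadratic form on $\R^{n-1}$. This recovers the parametrization by symmetric
matrices in~\cite[Proposition~6.22]{CP1}.
\end{remark}

\end{document}
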